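\documentclass[twoside,english]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[A short proof of the multiparameter ratio ergodic theorem]{A short proof of the ratio ergodic theorem for multiparameter non-singular actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Hochman's ratio ergodic theorem, in which a non-singular action of $\mathbb{Z}^{d}$ or $\mathbb{R}^{d}$ is summed over the balls of any norm. A change in the selection rule of the Besicovitch covering lemma produces balls which cover the given centers many times, while their boundaries have bounded overlap. Transference turns this into a single inequality containing both the ratio maximal inequality and the required Chacon-Ornstein type lemma. Neither coarse dimension nor disjointification is needed.
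\end{abstract}

\maketitle

\section{\label{sec:Introduction}Introduction}

Let $\{T^{u}\}_{u\in\mathbb{Z}^{d}}$ be a non-singular action on a $\sigma$-finite measure space $(\Omega,\mathcal{B},\mu)$. The formula
\[
\widehat{T}^{u}f(\omega)=w_{u}(\omega)f(T^{-u}\omega),\qquad w_{u}=\frac{d(\mu\circ T^{-u})}{d\mu},
\]
defines an action of $\mathbb{Z}^{d}$ on $L^{1}$ by positive operators which preserve the integral. Fix a norm $\|\cdot\|$ on $\mathbb{R}^{d}$, write $B_{r}(x)\subseteq\mathbb{R}^{d}$ for the closed ball of radius $r>0$ about $x$, and let $B_{r}=B_{r}(0)$. For bounded $E\subseteq\mathbb{R}^{d}$ and $n\in\mathbb{N}=\{1,2,\ldots\}$ put
\[
S_{E}f=\sum_{u\in E\cap\mathbb{Z}^{d}}\widehat{T}^{u}f,\qquad R_{n}(f,g)=\frac{S_{B_{n}}f}{S_{B_{n}}g}.
\]

\subsection{The ratio ergodic theorem}

When $d=1$, the convergence of ratios of this kind goes back to Hopf \cite{H37} and Hurewicz \cite{H44}, and for positive contractions to Chacon and Ornstein \cite{CO60}. When $d>1$ the shape of the summation sets matters. An example of Brunel and Krengel rules out the cubes $[0,n]^{d}$ \cite{K85}, whereas Feldman \cite{F07} obtained convergence along $[-n,n]^{d}$ for actions with conservative generators. The general result is due to Hochman \cite{H10}:

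\begin{thm}
\label{thm:main}If the action is ergodic, $f,g\in L^{1}$ and $\int g\,d\mu\neq0$, then
\[
\lim_{n\rightarrow\infty}R_{n}(f,g)=\frac{\int f\,d\mu}{\int g\,d\mu}\qquad\text{almost everywhere.}
\]
\end{thm}

Our purpose is to give a short proof of this theorem which uses only basic measure theory and the Hahn-Banach theorem. The action is assumed to be free in \cite{H10}; here, as in \cite{DJ16,J17}, this is not needed. The same proof applies to $\mathbb{R}^{d}$-actions.

\subsection{The Chacon-Ornstein lemma}

As usual, convergence is proved first for a dense family built from co-boundaries, and is then extended by a maximal inequality. The difficulty is in the first step, where one must know that the terms near the boundary of $B_{n}$ are negligible. For $0<t\leq\infty$ define the (inner) \emph{$t$-boundary} of a ball by
\[
\partial_{t}B_{r}(x)=\{y\in\mathbb{R}^{d}\,:\,r-t<\|y-x\|\leq r\}.
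\]
In particular $\partial_{\infty}B=B$. We need the following form of Hochman's Chacon-Ornstein lemma.

\begin{thm}
\label{thm:chacon-ornstein}Let $f,g\in L^{1}$ with $g>0$, and let $0<t<\infty$. Then
\[
\lim_{n\rightarrow\infty}\frac{S_{\partial_{t}B_{n}}|f|}{S_{B_{n}}g}=0\qquad\text{almost everywhere.}
\]
\end{thm}

Hochman derives his lemma from a non-concentration theorem for finite measures \cite[Theorem 4.4]{H10}. Its proof involves splitting Besicovitch covers into well-separated families, an exhaustion argument for spheres, the finiteness of a suitable coarse dimension, and an induction on this dimension with a mass increment argument at each step. Dooley and Jarrett \cite{DJ16} adapted the method to rectangles. The simplest earlier proof that we know of is due to Jarrett \cite[Section 2]{J17}. It removes the mass increment argument, but retains the well-separated families, the exhaustion argument (which is now iterated) and the dimension bound. In this paper all of these steps are replaced by one greedy selection, lemma \ref{lem:covering} below.

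\subsection{The maximal inequality}

The ratio maximal inequality states that, for $f,g\in L^{1}$ with $g>0$ and for $\varepsilon>0$,
\begin{equation}
\mu_{g}\{\omega\,:\,\sup_{n}|R_{n}(f,g)(\omega)|>\varepsilon\}\leq\frac{5^{d}}{\varepsilon}\|f\|_{1},\label{eq:maximal}
\end{equation}
where $d\mu_{g}=g\,d\mu$. Inequalities of this type were deduced from the Besicovitch covering lemma by Becker \cite{B83} and by Lindenstrauss and Rudolph \cite{L06}; see also \cite{F07}. We shall obtain (\ref{eq:maximal}) and theorem \ref{thm:chacon-ornstein} as the cases $t=\infty$ and $t<\infty$ of one estimate, which counts the scales at which the boundary is heavy.

\begin{defn}
\label{def:sparse}Let $0<t\leq\infty$. The \emph{window} of a radius $r>0$ is the interval $I_{t}(r)=[r/2,\,r+t)$. A set of radii is \emph{$t$-sparse} if their windows are pairwise disjoint.
\end{defn}

\begin{thm}
\label{thm:counting}Let $0\leq f,g\in L^{1}$ and $0<t\leq\infty$. Let
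\[
H(\omega)=\{n\in\mathbb{N}\,:\,S_{\partial_{t}B_{n}}f(\omega)>S_{B_{n}}g(\omega)\},
\]
and let $N(\omega)\in\{0,1,\ldots,\infty\}$ be the supremum of the cardinalities of the $t$-sparse subsets of $H(\omega)$. Then
\[
\int Ng\,d\mu\leq5^{d}\int f\,d\mu.
\]
\end{thm}

Bounding the integral of the number of bad times is also how the classical Chacon-Ornstein lemma is usually proved (see \cite{K85}), and the idea of reducing theorem \ref{thm:chacon-ornstein} by transference to the geometry of intersecting thick spheres is Hochman's. What is new here, as far as we know, is lemma \ref{lem:covering} and the resulting theorem \ref{thm:counting} for finite $t$.

Section \ref{sec:Besicovitch} contains the covering lemma. In section \ref{sec:Non-concentration} we deduce theorem \ref{thm:counting} from it, and in section \ref{sec:Proof} we prove theorems \ref{thm:chacon-ornstein} and \ref{thm:main} and treat $\mathbb{R}^{d}$-actions.

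\section{\label{sec:Besicovitch}The Besicovitch lemma and boundaries of balls}

Define the \emph{depth} of a point $y\in\mathbb{R}^{d}$ in a ball $V=B_{r}(x)$ by
\[
\depth(y,V)=r-\|y-x\|.
\]
This is a $1$-Lipschitz function of $y$. The ball $V$ consists of the points of non-negative depth, and $\partial_{t}V$ of the points whose depth lies in $[0,t)$.

We begin with a form of the standard packing estimate behind the covering theorem of Besicovitch and Morse \cite{B45,M47}; compare \cite{FL94} and \cite[Section 4]{H10}.

\begin{lem}
\label{lem:packing}Let $V_{i}=B_{r_{i}}(x_{i})$, $1\leq i\leq m$, be balls with a common point. Suppose that $r_{1}\geq\ldots\geq r_{m}$ and that $\depth(x_{j},V_{i})<r_{j}/2$ whenever $i<j$. Then $m\leq5^{d}$.
\end{lem}

\begin{proof}
We may assume that the common point is $0$, so that the points $z_{i}=x_{i}/r_{i}$ lie in $B_{1}$. For $i<j$,
\[
r_{i}-\frac{r_{j}}{2}<\|x_{i}-x_{j}\|=\|(r_{i}-r_{j})z_{i}+r_{j}(z_{i}-z_{j})\|\leq r_{i}-r_{j}+r_{j}\|z_{i}-z_{j}\|,
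\]
whence $\|z_{i}-z_{j}\|>1/2$. The balls $B_{1/4}(z_{i})$ are therefore disjoint subsets of $B_{5/4}$, and comparing volumes gives $m\leq5^{d}$.
\end{proof}

In the usual Besicovitch selection a ball is discarded once its center has been covered. But a ball lying deep inside a selected ball cannot meet the boundary of the latter, so there is no need to discard it if only the overlap of the boundaries matters. We shall discard a ball only when its center has been covered at a depth belonging to its window.

\begin{lem}
\label{lem:covering}Let $0<t\leq\infty$. Every finite family $\mathcal{U}$ of balls in $\mathbb{R}^{d}$ has a subfamily $\mathcal{V}$ with the following properties.
\begin{enumerate}
\item[(a)] If $x$ is the center of $k$ balls of $\mathcal{U}$ whose radii form a $t$-sparse set, then $x$ belongs to at least $k$ balls of $\mathcal{V}$.
\item[(b)] Each point of $\mathbb{R}^{d}$ belongs to $\partial_{t}V$ for at most $5^{d}$ balls $V\in\mathcal{V}$.
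\end{enumerate}
\end{lem}

\begin{proof}
Say that a ball $V$ \emph{serves} the ball $B_{r}(x)$ if $\depth(x,V)\in I_{t}(r)$. Every ball serves itself, because $r\in I_{t}(r)$. Start with $\mathcal{V}=\emptyset$. As long as there are balls in $\mathcal{U}$ which no member of $\mathcal{V}$ serves, add to $\mathcal{V}$ one of them with the largest radius. The selected radii are non-increasing, and when the process stops every ball of $\mathcal{U}$ is served.

(a) A ball $V$ which serves $B_{r}(x)$ contains $x$. It serves at most one of the $k$ given balls, because the number $\depth(x,V)$ lies in at most one of their windows. Since all $k$ are served, at least $k$ members of $\mathcal{V}$ contain $x$.

(b) Fix $y$, and let $V_{i}=B_{r_{i}}(x_{i})$, $1\leq i\leq m$, be the members of $\mathcal{V}$ with $y\in\partial_{t}V_{i}$, in the order of their selection. For $i<j$,
\[
\depth(x_{j},V_{i})\leq\depth(y,V_{i})+\|y-x_{j}\|<t+r_{j}.
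\]
Since $V_{j}$ was selected after $V_{i}$, it is not served by $V_{i}$; that is, $\depth(x_{j},V_{i})\notin[r_{j}/2,\,r_{j}+t)$. Hence $\depth(x_{j},V_{i})<r_{j}/2$, and $m\leq5^{d}$ by lemma \ref{lem:packing}.
\end{proof}

\section{\label{sec:Non-concentration}Transference and non-concentration of mass on boundaries}

We now apply lemma \ref{lem:covering} along orbits. This is the usual transference argument \cite{C68}, in the form used for the maximal inequality in \cite{B83,F07}.

\begin{proof}[Proof of theorem \ref{thm:counting}]
For $L\in\mathbb{N}$ let $N_{L}(\omega)$ be the largest cardinality of a $t$-sparse subset of $H(\omega)\cap[1,L]$. The functions $N_{L}$ are bounded and measurable, and they increase to $N$. It is therefore enough to prove the inequality for $N_{L}$.

Since $\widehat{T}^{x+u}=\widehat{T}^{x}\widehat{T}^{u}$, almost every $\omega$ satisfies
\begin{equation}
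S_{x+E}f(\omega)=w_{x}(\omega)\,S_{E}f(T^{-x}\omega),\qquad S_{x+E}g(\omega)=w_{x}(\omega)\,S_{E}g(T^{-x}\omega)\label{eq:shift}
\end{equation}
for all $x\in\mathbb{Z}^{d}$ and all bounded $E$. Fix such an $\omega$, and let $\alpha,\beta$ be the locally finite measures on $\mathbb{R}^{d}$, carried by $\mathbb{Z}^{d}$, given by
\[
\alpha(E)=S_{E}f(\omega),\qquad\beta(E)=S_{E}g(\omega).
\]
For $M\in\mathbb{N}$ consider the family
\[
\mathcal{U}=\{B_{n}(x)\,:\,x\in B_{M}\cap\mathbb{Z}^{d},\ n\in H(T^{-x}\omega)\cap[1,L]\}.
\]
Every $U\in\mathcal{U}$ lies in $B_{M+L}$, and satisfies $\beta(U)\leq\alpha(\partial_{t}U)$ by (\ref{eq:shift}) and the definition of $H$. Let $\mathcal{V}\subseteq\mathcal{U}$ be given by lemma \ref{lem:covering}. By (a), each $x\in B_{M}\cap\mathbb{Z}^{d}$ belongs to at least $N_{L}(T^{-x}\omega)$ balls of $\mathcal{V}$. Together with (b) this gives
\[
\int_{B_{M}}N_{L}(T^{-x}\omega)\,d\beta(x)\leq\sum_{V\in\mathcal{V}}\beta(V)\leq\sum_{V\in\mathcal{V}}\alpha(\partial_{t}V)\leq5^{d}\alpha(B_{M+L}).
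\]
The left hand side equals $S_{B_{M}}(N_{L}g)(\omega)$, so we have shown that
\[
S_{B_{M}}(N_{L}g)\leq5^{d}S_{B_{M+L}}f\qquad\text{almost everywhere.}
\]
Write $|E|$ for the number of lattice points in $E$. Each $\widehat{T}^{u}$ preserves the integral, so integration over $\Omega$ yields
\[
|B_{M}|\int N_{L}g\,d\mu\leq5^{d}|B_{M+L}|\int f\,d\mu.
\]
Finally let $M\rightarrow\infty$. Since $|B_{M}|/M^{d}$ tends to the volume of $B_{1}$, we have $|B_{M+L}|/|B_{M}|\rightarrow1$, and the inequality follows.
\end{proof}

\section{\label{sec:Proof}Proof of the ratio theorem}

\subsection*{Proof of theorem \ref{thm:chacon-ornstein} and of the maximal inequality}

Given $\varepsilon>0$, apply theorem \ref{thm:counting} to the functions $|f|$ and $\varepsilon g$. We obtain
\[
\int N\,d\mu_{g}\leq\frac{5^{d}}{\varepsilon}\|f\|_{1}.
\]

Suppose that $t=\infty$. If $\sup_{n}|R_{n}(f,g)(\omega)|>\varepsilon$ then $H(\omega)\neq\emptyset$, so $N(\omega)\geq1$. This proves (\ref{eq:maximal}).

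Suppose that $t<\infty$. Then every infinite subset of $\mathbb{N}$ has an infinite $t$-sparse subset. Since $g>0$ we have $N<\infty$ almost everywhere, so $H(\omega)$ is finite for almost every $\omega$. In other words, $S_{\partial_{t}B_{n}}|f|(\omega)\leq\varepsilon S_{B_{n}}g(\omega)$ for all large $n$. Letting $\varepsilon\rightarrow0$ along a sequence proves theorem \ref{thm:chacon-ornstein}.\hfill\qedsymbol

\subsection*{Proof of theorem \ref{thm:main}}

What remains is the classical argument, as in \cite{A97,F07,H10}; we give it in full. By $\sigma$-finiteness there is a $p\in L^{1}$ with $p>0$ and $\int p\,d\mu=1$. It suffices to show that
\begin{equation}
R_{n}(f,p)\rightarrow\int f\,d\mu\qquad\text{almost everywhere}\label{eq:goal}
\end{equation}
for every $f\in L^{1}$. Indeed, if $\int g\,d\mu\neq0$ then (\ref{eq:goal}) shows that $R_{n}(g,p)\neq0$ for large $n$, and $R_{n}(f,g)=R_{n}(f,p)/R_{n}(g,p)$ has the stated limit. Let
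\[
\mathcal{F}=\operatorname{span}\{p,\ h-\widehat{T}^{v}h\,:\,h\in L^{1},\ v\in\mathbb{Z}^{d}\}.
\]

\noindent\textbf{Convergence on $\mathcal{F}$}. For $f=p$, (\ref{eq:goal}) is trivial. If $f=h-\widehat{T}^{v}h$ then $\int f\,d\mu=0$, and after cancelling common terms,
\[
S_{B_{n}}f=S_{B_{n}}h-S_{B_{n}+v}h=S_{B_{n}\setminus(B_{n}+v)}h-S_{B_{n}\setminus(B_{n}-v)}\widehat{T}^{v}h.
\]
Both of the sets $B_{n}\setminus(B_{n}\pm v)$ lie in $\partial_{t}B_{n}$ for $t=\|v\|+1$. Hence
\[
|S_{B_{n}}f|\leq S_{\partial_{t}B_{n}}(|h|+\widehat{T}^{v}|h|),
\]
and $R_{n}(f,p)\rightarrow0$ by theorem \ref{thm:chacon-ornstein}. By linearity, (\ref{eq:goal}) holds on $\mathcal{F}$.

\noindent\textbf{Density of $\mathcal{F}$}. Suppose that $\varphi\in L^{\infty}=(L^{1})^{*}$ annihilates $\mathcal{F}$. For all $h\in L^{1}$ and all $v$,
\[
0=\int\varphi\cdot(h-\widehat{T}^{v}h)\,d\mu=\int(\varphi-\varphi\circ T^{v})\,h\,d\mu.
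\]
Thus $\varphi$ is invariant, and by ergodicity it is constant. The constant is $\int\varphi p\,d\mu=0$. By the Hahn-Banach theorem, $\mathcal{F}$ is dense in $L^{1}$.

\noindent\textbf{Passing to the closure}. Let $f\in L^{1}$ and $D=\limsup_{n}|R_{n}(f,p)-\int f\,d\mu|$. Given $0<\delta<\varepsilon$, choose $f'\in\mathcal{F}$ with $\|f-f'\|_{1}<\delta$. As (\ref{eq:goal}) holds for $f'$, we have $D\leq\sup_{n}|R_{n}(f-f',p)|+\delta$ almost everywhere. So by (\ref{eq:maximal}),
\[
\mu_{p}\{D>2\varepsilon\}\leq5^{d}\delta/\varepsilon.
\]
Letting $\delta\rightarrow0$ and then $\varepsilon\rightarrow0$, we find that $D=0$ almost everywhere.\hfill\qedsymbol

\begin{rem*}
The Chacon-Ornstein lemma is formulated in \cite{H10} with two-sided boundaries, and with the same function $h$ in the numerator and denominator. This form also follows, for every $h\in L^{1}$ with $\int h\,d\mu\neq0$. Indeed, for $t\in\mathbb{N}$ theorem \ref{thm:chacon-ornstein} gives $S_{B_{n+t}\setminus B_{n-t}}|h|=o(S_{B_{n+t}}p)$ and $S_{B_{n}}p/S_{B_{n+t}}p\rightarrow1$. By (\ref{eq:goal}), $S_{B_{n+t}\setminus B_{n-t}}|h|/S_{B_{n}}h\rightarrow0$ almost everywhere.
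\end{rem*}

\subsection*{Actions of $\mathbb{R}^{d}$}

Let $\{T^{u}\}_{u\in\mathbb{R}^{d}}$ be a jointly measurable, non-singular, ergodic action on a standard $\sigma$-finite measure space. Take a jointly measurable version of $w_{u}(\omega)$, and for bounded Borel sets $E$ let $S_{E}f=\int_{E}\widehat{T}^{u}f\,du$ and let $|E|$ be the Lebesgue measure of $E$. Then for $f,g\in L^{1}$ with $\int g\,d\mu\neq0$,
\[
\frac{S_{B_{r}}f}{S_{B_{r}}g}\rightarrow\frac{\int f\,d\mu}{\int g\,d\mu}\qquad\text{almost everywhere,}
\]
as $r\rightarrow\infty$ through the reals. To see this, repeat the proofs above with $\mathbb{R}^{d}$ in place of $\mathbb{Z}^{d}$, still using integer radii. Three points need comment.

First, by Fubini's theorem, for almost every $\omega$ the measures $\alpha,\beta$ are locally finite and absolutely continuous, and (\ref{eq:shift}) holds for Lebesgue-almost every $x$ and all $E$. We admit only these $x$ as centers in $\mathcal{U}$. The omitted centers form a $\beta$-null set.

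Second, $\mathcal{U}$ may now be infinite. However, it has only finitely many radii, so the selection in lemma \ref{lem:covering} still makes sense. Two selected balls of the same radius $r$ have centers more than $r/2$ apart, since otherwise the earlier would serve the later. As the centers lie in $B_{M}$, the process stops after finitely many steps, and (a) and (b) follow as before.

Third, having obtained (\ref{eq:goal}), we must pass to real radii. If $n=\lceil r\rceil$ then $|S_{B_{n}}f-S_{B_{r}}f|\leq S_{\partial_{1}B_{n}}|f|$, which is $o(S_{B_{n}}p)$ by theorem \ref{thm:chacon-ornstein}. Hence $S_{B_{r}}f/S_{B_{n}}p\rightarrow\int f\,d\mu$. The same holds for $g$, and dividing one limit by the other completes the proof.

\begin{thebibliography}{Hoc10}

\bibitem[Aar97]{A97}J. Aaronson, \emph{An introduction to infinite ergodic theory}, Mathematical Surveys and Monographs 50, American Mathematical Society, 1997.

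\bibitem[Bec83]{B83}M. E. Becker, \emph{A ratio ergodic theorem for groups of measure-preserving transformations}, Illinois J. Math. 27 (1983), 562--570.

\bibitem[Bes45]{B45}A. S. Besicovitch, \emph{A general form of the covering principle and relative differentiation of additive functions}, Proc. Cambridge Philos. Soc. 41 (1945), 103--110.

\bibitem[Cal68]{C68}A. P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.

\bibitem[CO60]{CO60}R. V. Chacon and D. S. Ornstein, \emph{A general ergodic theorem}, Illinois J. Math. 4 (1960), 153--160.

\bibitem[DJ16]{DJ16}A. H. Dooley and K. Jarrett, \emph{Non-singular $\mathbb{Z}^{d}$-actions: an ergodic theorem over rectangles with application to the critical dimensions}, arXiv:1606.01620.

\bibitem[Fel07]{F07}J. Feldman, \emph{A ratio ergodic theorem for commuting, conservative, invertible transformations with quasi-invariant measure summed over symmetric hypercubes}, Ergodic Theory Dynam. Systems 27 (2007), 1135--1142.

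\bibitem[FL94]{FL94}Z. F\"uredi and P. A. Loeb, \emph{On the best constant for the Besicovitch covering theorem}, Proc. Amer. Math. Soc. 121 (1994), 1063--1073.

\bibitem[Hoc10]{H10}M. Hochman, \emph{A ratio ergodic theorem for multiparameter non-singular actions}, J. Eur. Math. Soc. 12 (2010), 365--383; arXiv:0901.3605.

\bibitem[Hop37]{H37}E. Hopf, \emph{Ergodentheorie}, Springer, Berlin, 1937.

\bibitem[Hur44]{H44}W. Hurewicz, \emph{Ergodic theorem without invariant measure}, Ann. of Math. 45 (1944), 192--206.

\bibitem[Jar17]{J17}K. Jarrett, \emph{An ergodic theorem for non-singular actions of the Heisenberg groups}, arXiv:1702.04157.

\bibitem[Kre85]{K85}U. Krengel, \emph{Ergodic theorems}, de Gruyter Studies in Mathematics 6, de Gruyter, Berlin, 1985.

\bibitem[Lin06]{L06}E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity} (with an appendix joint with D. Rudolph), Ann. of Math. 163 (2006), 165--219.

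\bibitem[Mor47]{M47}A. P. Morse, \emph{Perfect blankets}, Trans. Amer. Math. Soc. 61 (1947), 418--442.

\end{thebibliography}

\end{document}
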